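\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{main}{Theorem}
\theoremstyle{definition}
\newtheorem{para}[theorem]{}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{counterexample}[theorem]{Counterexample}
\newcommand{\bt}{\boldsymbol{t}}
\newcommand{\bta}{\boldsymbol{\tau}}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\qf}{qf}
\DeclareMathOperator{\ev}{ev}

\begin{document}
\title[Differential largeness in arbitrary characteristic]{Differentially Large Fields and Power Series in Arbitrary Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
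Le\'on S\'anchez and Tressl showed that a field $K$ of characteristic $0$ with $m$ commuting derivations is differentially large if and only if it is existentially closed in $K((t_1,\dots,t_m))$. We prove such a characterisation in every characteristic, using a power series field in which the divided powers $t_i^n/n!$ are replaced by independent variables. For large $K$ we determine all differentially finitely generated extensions that embed into this field. In positive characteristic, no fixed vector fields in finitely many variables can take its place. We deduce that differential largeness is first order for all $m$ and all characteristics, that it passes to separable but not to arbitrary algebraic extensions, and that the existential theory of differentially large fields of characteristic $p>0$ is decidable.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

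\noindent A field $K$ is \emph{large} if every smooth curve over $K$ with a $K$-rational point has infinitely many. In any characteristic, this happens exactly when $K$ is existentially closed (e.c.) in $K((s))$, see \cite[Prop.~1.1]{Pop}. Le\'on S\'anchez and Tressl \cite{LT1} carried the notion over to fields with $m\geq1$ commuting derivations. Such a field $K$ is \emph{differentially large} if it is large and is e.c.\ as a differential field in each differential field extension in which it is e.c.\ as a field.

Their main results assume characteristic $0$. Using a twisted Taylor morphism, they prove that if $K$ is large and a differentially finitely generated $K$-algebra $S$ has a point in a field in which $K$ is e.c., then there is a differential $K$-algebra homomorphism $S\to K[[t_1,\dots,t_m]]$. They also prove that $K$ is differentially large if and only if it is e.c.\ in $K((t_1,\dots,t_m))$ as a differential field \cite[4.3]{LT1}.

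Less is known in characteristic $p>0$. For one derivation, first order axioms are given in \cite{LT2}. Gogolok \cite{Go} obtains axioms for a class of operators whose equations reduce to finite-dimensional ones; partial differential equations do not in general reduce in this way. Ng has extended the twisted Taylor morphism to all characteristics \cite{Ng1}. However, it takes values in Keigher's ring of Hurwitz series \cite{Ke}, which in characteristic $p$ has nilpotents, so that no field is e.c.\ in it. Ng has also extended Tressl's structure theorem \cite{Ng2}, with a view to characterisations of differential largeness and a uniform companion in characteristic $p$. We know of no power series characterisation in positive characteristic, even for $m=1$.

In this paper we supply one. Let $\bta=(t_{i,n}: 1\leq i\leq m,\ n\geq1)$ be variables, put $t_{i,0}=1$, and extend the derivations of $K$ to $K[[\bta]]$ by
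\[
\delta_it_{i,n}=t_{i,n-1},\qquad \delta_it_{j,n}=0\quad(j\neq i).
\]
Thus $t_{i,n}$ differentiates like $t_i^n/n!$ but satisfies no algebraic relation. The ring $K[[\bta]]$ is a domain, and we write $K((\bta))$ for its quotient field.

\begin{main}
Let $K$ be a field of any characteristic with $m\geq1$ commuting derivations.
\begin{enumerate}[\rm(1)]
\item Let $S$ be a differentially finitely generated $K$-algebra. If $K$ is e.c.\ in $S$ as a field, then $S$ embeds into $K[[\bta]]$ as a differential $K$-algebra. If $K$ is large, the converse holds.
\item $K$ is differentially large if and only if it is e.c.\ in $K((\bta))$ as a differential field.
\end{enumerate}
\end{main}

\noindent This is proved in \ref{embed} and \ref{char}. Part (1) adds something in characteristic $0$ as well, since it gives an embedding and needs no largeness to do so. We also show the following.
\begin{enumerate}[(a)]
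\item In (2) it is enough to test differentially algebraic series, see \ref{char}. This was known for one derivation in characteristic $0$ \cite[\S3]{LT2}.
\item In characteristic $p$, statement (2) fails for $K((t_1,\dots,t_n))$, for every $n$ and every choice of commuting vector fields fixed in advance. See \ref{finite}.
\item The hypothesis of (1) cannot be weakened to the existence of a point in a field in which $K$ is e.c. This fails for large fields of characteristic $p$, and also for $K=\Q$. See \ref{points}.
\item Differential largeness has $\forall\exists$ axioms, which form a uniform companion for large fields of infinite degree of imperfection. See \ref{axioms} and \ref{companion}.
\item Iterating $K\mapsto K((\bta))$ produces differentially large fields, see \ref{iterate}. In characteristic $p$ their common existential theory is decidable, see \ref{decide}.
\item Differential largeness passes to finite and to separable algebraic extensions, but not to all algebraic extensions. See \ref{algebraic} and \ref{insep}.
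\end{enumerate}

\noindent The key tool is a Taylor morphism into $K[[\bta]]$ for formally smooth algebras (\ref{taylor}). It is constructed by successive approximation, much as one integrates a derivation of a smooth algebra \cite{Ma1}. Adjoining new variables to solve differential equations in characteristic $p$ is an idea of Honda and Dwork, developed by F\"urnsinn and Hauser \cite{FH} for linear ordinary equations. For $m=1$ our ring is the completed ring of symmetric functions, with $t_{1,n}=h_n$ and the derivation adjoint to multiplication by $h_1$.

\section{Preliminaries}

\noindent Rings are commutative and unital. A differential ring carries $m\geq1$ commuting derivations $\delta_1,\dots,\delta_m$, and $K$ is a differential field of arbitrary characteristic. A \emph{$K$-point} of a $K$-algebra is a $K$-algebra homomorphism to $K$, not necessarily differential. In this section we put systems of differential equations into a normal form that can be recognised by finitely many identities.

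\begin{para}\label{ec}\textbf{Existentially closed extensions.}
We say that $K$ is \emph{e.c.} in a differential $K$-algebra $B\neq0$ if each finite system of differential polynomial equations and inequations over $K$ that is solvable in $B$ is solvable in $K$. We add \emph{as a field} if this is required only of systems without derivations. In that case $B$ is a domain and $\qf(B)$ embeds over $K$ into an elementary extension of the field $K$. In particular $\qf(B)/K$ is separable, and $K$ is e.c.\ in $\qf(B)$ as a field. Largeness is preserved by elementary extensions. An infinite field is e.c.\ in its purely transcendental extensions.
\end{para}

\begin{para}\label{smooth}\textbf{Smoothness and separability.}
An algebra is \emph{formally smooth} if homomorphisms out of it lift along quotients by ideals of square zero. A presentation $A=K[z][h^{-1}]/(g_1,\dots,g_\ell)$, with $z$ a finite tuple, is \emph{standard smooth} if some $\ell\times\ell$ minor of the Jacobian matrix of $g$ divides $h$. Then $A$ is \'etale over $K[y]$, where $y$ consists of the variables not used for this minor, and all polynomial rings over $A$ are formally smooth over $K$. By the Jacobian criterion \cite[\S2.2]{BLR}, a closed subvariety of affine space has such a presentation near each smooth point. This applies to the generic point if the function field is separable over $K$.

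We use the following facts on a field extension $L/K$, see \cite[\S\S25--26]{Ma2}.
\begin{enumerate}[(i)]
\item In $\Omega_{L/K}$, the differential $db$ lies in the span of the $db_j$ if and only if $b$ is algebraic over $K(b_j)_j$ (in characteristic $0$), or $b\in K[L^p][b_j]_j$ (in characteristic $p$).
\item If $L/K$ is separable and the $db_j$ form a basis of $\Omega_{L/K}$, then the $b_j$ are algebraically independent over $K$, and every derivation $K(b_j)_j\to L$ extends uniquely to $L$.
\item If $L/K$ is finitely generated and $\Omega_{L/K}=0$, then $L/K$ is algebraic.
\end{enumerate}
\end{para}

\begin{para}\label{passive}\textbf{Passive systems.}
Let $x=(x_1,\dots,x_n)$ and $X=\{\delta^\alpha x_j:\alpha\in\N^m,\ j\leq n\}$. We well-order $X$ by comparing $(|\alpha|,j,\alpha)$ lexicographically. Then $v<\delta_iv$, and $v<u$ implies $\delta_iv<\delta_iu$. Put $R_r=K[v\in X:\ord v\leq r]$. Consider the following data, for some $r\geq0$.
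\begin{enumerate}[(a)]
\item A set $\Lambda\subseteq X$, consisting of all derivatives of some elements of order at most $r/2$ (these elements included). We put $P=\{v\in X\setminus\Lambda:\ord v>r\}$.
\item A standard smooth presentation $A=R_r[h^{-1}]/(g_1,\dots,g_\ell)$.
\item For each $u\in\Lambda$ of order $r+1$ or $r+2$, an element $f_u\in R_r[h^{-1}][v\in P:v<u]$.
\end{enumerate}
Let $\pi:R_{r+2}[h^{-1}]\to A[P]$ be the $R_r[h^{-1}]$-algebra homomorphism that fixes the variables from $P$ and sends each $u$ in (c) to the class of $f_u$. We call the finite system
\[
\Sigma:\qquad g_1=\dots=g_\ell=0,\qquad u=f_u\ \text{ ($u$ as in (c))},\qquad h\neq0
\]
\emph{passive}, with \emph{base} $A$, if for all $i$ and $l$ and all $u\in\Lambda$ of order $r+1$,
\begin{equation}\label{eqpassive}
\pi(\delta_ig_l)=0\qquad\text{and}\qquad\pi(\delta_i(u-f_u))=0.
\end{equation}
Let $[\Sigma]$ be the differential ideal of $K\{x\}[h^{-1}]$ generated by the $g_l$ and the $u-f_u$, and let $S_\Sigma$ be the quotient. Solutions of $\Sigma$ in a differential field over $K$ are the same as differential $K$-algebra homomorphisms from $S_\Sigma$ to that field. A passive system remains passive over any differential field extension of $K$.
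\end{para}

\noindent The next lemma is a form of the integrability criterion of Riquier and Janet. The argument with the bound $r/2$ follows Pierce \cite{Pi}.

\begin{lemma}\label{integrable}
If $\Sigma$ is passive, then the natural map $A[P]\to S_\Sigma$ is an isomorphism of $K$-algebras. Each $u\in X$ lies in the image of $A[v\in P:v\leq u]$.
\end{lemma}

\begin{proof}
Put $R=K\{x\}[h^{-1}]$ and $R'=R_r[h^{-1}][P]$. For $u\in\Lambda$ of order at least $r+3$ we define $f_u\in R_r[h^{-1}][v\in P:v<u]$ by recursion. Choose $j$ and $w\in\Lambda$ with $u=\delta_jw$. All variables of $\delta_jf_w$ are smaller than $u$, and we obtain $f_u$ from $\delta_jf_w$ by substituting $f_{u'}$ for each $u'\in\Lambda$ of order $>r$. By induction, $u-f_u\in[\Sigma]$.

Extend $\pi$ to $R$ by fixing $P$ and setting $\pi(u)=\pi(f_u)$. Its kernel is generated by the $g_l$ and all the $u-f_u$. It therefore suffices to show that this kernel is a differential ideal. By \eqref{eqpassive}, there are derivations $D_i$ of $A[P]$ with $D_i\pi(f)=\pi(\delta_if)$ for $f\in R'$. We show
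\begin{equation}\label{eqclaim}
D_i\pi(w)=\pi(\delta_iw)\qquad(w\in X,\ 1\leq i\leq m)
\end{equation}
by induction on $u=\delta_iw$. This gives $D_i\pi=\pi\delta_i$ on $R$, which finishes the proof.

For $w\in R'$, \eqref{eqclaim} is the definition of $D_i$. For $w\in\Lambda$ of order $r+1$ it follows from \eqref{eqpassive}. So let $w\in\Lambda$ and $\ord u\geq r+3$. Let $J$ be the set of all $j$ such that $u=\delta_jw_j$ with $w_j\in\Lambda$. By construction, $\pi(u)=D_j\pi(w_j)$ for one $j\in J$. We must show that $D_j\pi(w_j)$ does not depend on $j\in J$.

Suppose first that $u=\delta_i\delta_jz$ with $z\in\Lambda$. Then $\ord z>r$, and the induction hypothesis gives $\pi(w_i)=\pi(\delta_jz)=D_j\pi(z)=\pi(\delta_jf_z)$. Every variable $v$ of $\delta_jf_z$ satisfies $\delta_iv<u$. So, by induction again, $D_i\pi(w_i)=\pi(\delta_i\delta_jf_z)$, and this is symmetric in $i$ and $j$.

For arbitrary $i,j\in J$, write $w_i$ and $w_j$ as derivatives of $z_i,z_j\in\Lambda$ of order at most $r/2$. The least common derivative of $z_i$ and $z_j$ has order at most $r$, so $u$ is a proper derivative of it. Hence there is $l\in J$ such that $w_l$ is a derivative of both $z_i$ and $z_j$. If $l\neq i$, then $u=\delta_i\delta_lz$, where $z$ is a derivative of $z_i$ because $w_i$ and $w_l$ are. The first case gives $D_i\pi(w_i)=D_l\pi(w_l)$. The same holds with $j$ in place of $i$.
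\end{proof}

\noindent That a localisation of $S$ below is a polynomial ring over a finitely generated algebra is due to Tressl \cite{Tr1} in characteristic $0$, and to Ng \cite{Ng2} in general. We give a proof because we need the presentation by a passive system.

\begin{theorem}[Structure theorem]\label{structure}
Let $S=K\{a_1,\dots,a_n\}$ be a differential domain with $L=\qf(S)$ separable over $K$, and let $0\neq b\in S$. There is a passive system $\Sigma$ such that $x\mapsto a$ induces an isomorphism $S_\Sigma\cong S[h(a)^{-1}]$ and $b$ is a unit of this ring.
\end{theorem}

\begin{proof}
Write $a_u$ for the value of $u\in X$ at $a$. Let $\Lambda$ be the set of all $u$ with $da_u\in\sum_{v<u}L\,da_v$ in $\Omega_{L/K}$. Let $u\in\Lambda$. By \ref{smooth}(i), there is a polynomial $F$ in the variables $v\leq u$ with $F(a)=0$ and $q_u:=(\partial F/\partial u)(a)\neq0$. Its coefficients lie in $K[c_u]$, where $c_u$ is a finite tuple from $L^p$ (empty in characteristic $0$). The entries of $c_u$ are constants, so differentiating $F(a)=0$ gives
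\[
q_u\,a_w\in K[c_u][a_v:v<w]\qquad\text{for each proper derivative $w$ of $u$.}
\]
As $dc_u=0$, it follows that $w\in\Lambda$. By Dickson's lemma, $\Lambda$ consists of the derivatives of finitely many elements $u$. Choose $r_0$ at least twice their orders, and $h_0\in R_{r_0}$ with $h_0(a)\neq0$, such that
\[
A_0=K[a_v:\ord v\leq r_0][h_0(a)^{-1}]
\]
contains $b$, $b^{-1}$ and the finitely many $c_u$ and $q_u^{-1}$. By induction on $w$,
\begin{equation}\label{eqgen}
a_w\in A_0[a_v:v\notin\Lambda,\ v<w]\qquad(w\in\Lambda,\ \ord w>r_0).
\end{equation}

The $da_v$ with $v\notin\Lambda$ form a basis of $\Omega_{L/K}$, so these $a_v$ are algebraically independent over $K$. By \eqref{eqgen}, $L$ is finitely generated over the field they generate, and hence algebraic over it by \ref{smooth}(iii). Choose $r\geq r_0$ such that $A_0$ is algebraic over $K(a_v:v\notin\Lambda,\ \ord v\leq r)$. By \eqref{eqgen}, so is $A_1=K[a_v:\ord v\leq r]$. With $P$ as in \ref{passive}, the $a_v$ for $v\in P$ are therefore algebraically independent over $A_1$.

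Since $\qf(A_1)/K$ is separable, there is a multiple $h\in R_r$ of $h_0$ with $h(a)\neq0$ such that $A=A_1[h(a)^{-1}]$ has a standard smooth presentation $R_r[h^{-1}]/(g)$. By \eqref{eqgen}, $S[h(a)^{-1}]$ is the polynomial ring $A[P]$, and we can choose $f_u$ as in \ref{passive}(c) with $f_u(a)=a_u$. Then $\pi$ is evaluation at $a$, so \eqref{eqpassive} holds. Now apply \ref{integrable}.
\end{proof}

\section{The Taylor Morphism}

\noindent In this section we lift points of formally smooth algebras to differential points in power series, and we deduce part (1) of the main theorem.

\begin{para}\label{ring}
Let $B$ be a differential ring. Give $t_{i,n}$ weight $n$, and let $W_k$ be the $B$-span of the finitely many monomials of weight $k$. We put
\[
B[[\bta]]=\prod_{k\geq0}W_k,\qquad I_k=\prod_{l\geq k}W_l,
\]
and write $\ev:B[[\bta]]\to B$ for the constant term. If $B$ is a domain, then so is $B[[\bta]]$. Let $d_i$ be the $B$-linear derivation, compatible with infinite sums, with $d_it_{i,n}=t_{i,n-1}$ and $d_it_{j,n}=0$ for $j\neq i$. It maps $W_k$ to $W_{k-1}$. The derivations of $B[[\bta]]$ are $\partial_i=\delta_i+d_i$, where $\delta_i$ now acts on the coefficients. They commute, extend the derivations of $B$, and map $I_{k+1}$ to $I_k$.
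\end{para}

\begin{lemma}\label{poincare}
Let $k\geq0$ and $Z_k=\{(e_1,\dots,e_m)\in W_k^m:d_ie_j=d_je_i\text{ for all }i,j\}$. There is a $B$-linear map $H:Z_k\to W_{k+1}$ with $d_iH(e)=e_i$ for all $i$.
\end{lemma}

\begin{proof}
Let $C\subseteq B[\bta]$ be the common kernel of the $d_i$, a graded $B$-subalgebra. For $\alpha\in\N^m$ put $t^{[\alpha]}=\prod_it_{i,\alpha_i}$. Then $d^\beta t^{[\alpha]}=t^{[\alpha-\beta]}$ if $\beta\leq\alpha$ coordinatewise, and $d^\beta t^{[\alpha]}=0$ otherwise.

We claim that the $t^{[\alpha]}$ form a $C$-basis of $B[\bta]$. If $f=\sum c_\alpha t^{[\alpha]}$ and $|\beta|$ is maximal with $c_\beta\neq0$, then $d^\beta f=c_\beta\neq0$. This proves independence. Any $f$ is killed by all $d^\alpha$ with $|\alpha|>N$, for some $N$. Then $d^\alpha f\in C$ for $|\alpha|=N$, and $f-\sum_{|\alpha|=N}(d^\alpha f)t^{[\alpha]}$ is killed by all $d^\alpha$ with $|\alpha|\geq N$. Induction on $N$ proves the claim.

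Given $e\in Z_k$, write $e_i=\sum_\alpha c_{i,\alpha}t^{[\alpha]}$, with $c_{i,\alpha}\in C$ homogeneous of weight $k-|\alpha|$. The relations $d_je_i=d_ie_j$ say that $c_{i,\alpha+\epsilon_j}=c_{j,\alpha+\epsilon_i}$, where the $\epsilon_i$ are the unit vectors. So for $\beta\neq0$ the element $c_\beta=c_{i,\beta-\epsilon_i}$ is the same for all $i$ with $\beta_i>0$. Put $H(e)=\sum_{\beta\neq0}c_\beta t^{[\beta]}$.
\end{proof}

\begin{theorem}[The Taylor morphism]\label{taylor}
Let $F$ be a differential ring and let $S$ and $B$ be differential $F$-algebras, with $S$ formally smooth over $F$. For every $F$-algebra homomorphism $\varphi:S\to B$ there is a differential $F$-algebra homomorphism $T:S\to B[[\bta]]$ with $\ev\circ T=\varphi$.
\end{theorem}

\begin{proof}
We construct compatible $F$-algebra homomorphisms $T_k:S\to B[[\bta]]/I_{k+1}$ with
\[
\partial_iT_k(a)\equiv T_k(\delta_ia)\pmod{I_k}\qquad(a\in S),
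\]
starting from $T_0=\varphi$. Their limit is $T$.

Given $T_k$, formal smoothness provides a lift $U:S\to B[[\bta]]/I_{k+2}$. Put
\[
e_i(a)=\partial_iU(a)-U(\delta_ia)\in I_k/I_{k+1}=W_k.
\]
The map $e_i$ is additive, vanishes on $F$, and satisfies $e_i(ab)=\varphi(a)e_i(b)+\varphi(b)e_i(a)$. Modulo $I_k$ we have
\[
d_je_i(a)\equiv\partial_je_i(a)\equiv\partial_j\partial_iU(a)-U(\delta_j\delta_ia).
\]
The right hand side is symmetric in $i$ and $j$. As $d_je_i(a)$ has weight $k-1$, we get $e(a)\in Z_k$.

Let $\eta=H\circ e:S\to W_{k+1}$, with $H$ from \ref{poincare}. Since $H$ is $B$-linear, $\eta$ is again a derivation along $\varphi$ that vanishes on $F$. Hence $T_{k+1}=U-\eta$ is an $F$-algebra homomorphism lifting $T_k$. Modulo $I_{k+1}$,
\[
\partial_iT_{k+1}(a)-T_{k+1}(\delta_ia)\equiv e_i(a)-d_i\eta(a)=0.\qedhere
\]
\end{proof}

\begin{lemma}\label{fieldec}
If $K$ is large and e.c.\ in a field $L$ as a field, then $K$ is e.c.\ in $L((\bta))$ as a field.
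\end{lemma}

\begin{proof}
Let $y=(y_{i,n})$ be new variables. The substitution $t_{i,n}\mapsto y_{i,n}s^n$ embeds $L((\bta))$ into $L(y)((s))$. Since $K$ is e.c.\ in $L(y)$, the latter embeds over $K$ into an elementary extension $K^*$ of $K$. The large field $K^*$ is e.c.\ in $K^*((s))$, and hence so is $K$.
\end{proof}

\begin{theorem}[Embedding theorem]\label{embed}
Let $S$ be a differentially finitely generated $K$-algebra. If $K$ is e.c.\ in $S$ as a field, then there is an injective differential $K$-algebra homomorphism $S\to K[[\bta]]$. If $K$ is large, the converse holds.
\end{theorem}

\begin{proof}
The converse follows from \ref{fieldec}. For the first assertion we may assume, by \ref{ec} and \ref{structure}, that $S=S_\Sigma=A[P]$. Here $A$ is a domain, \'etale over some $K[y]$, and it has a $K$-point $e$.

Let $k$ be the prime field. As $k[[s]]$ is uncountable, and $k((s))$ is linearly disjoint from $K$ over $k$, there are series $z_j,z_v\in s\,k[[s]]$, indexed by the $y_j$ and the $v\in P$, that are algebraically independent over $K$. Hensel's lemma gives a $K$-algebra homomorphism $\varphi:S\to K[[s]]$ with $\varphi(y_j)=e(y_j)+z_j$ and $\varphi(v)=z_v$. It is injective on $K[y,P]$. The domain $S$ is algebraic over this ring, so $\varphi$ is injective.

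Let the derivations act on $B=K[[s]]$ through the coefficients, and lift $\varphi$ to $T:S\to B[[\bta]]$ by \ref{taylor}. It remains to absorb the constant $s$ into the variables $\bta$. Write $t_n=t_{1,n}$ and put
\[
(N,c)=\begin{cases}(2,\ t_2-t_1^2/2)&\text{if }\operatorname{char}K\neq2,\\ (3,\ t_3-t_1t_2+t_1^3/3)&\text{if }\operatorname{char}K=2.\end{cases}
\]
Then $c$ has weight $N$ and $d_ic=0$ for all $i$. The polynomials
\[
\tilde t_n=\sum_{0\leq j\leq n/N}(-c)^jt_{n-jN}
\]
have weight $n$ and satisfy $\tilde t_0=1$ and $d_1\tilde t_n=\tilde t_{n-1}$. Give $s$ weight $N$. The substitution $s\mapsto c$, $t_n\mapsto\tilde t_n$, fixing the other variables, preserves weights. It defines a differential $K$-algebra homomorphism $\sigma:B[[\bta]]\to K[[\bta]]$.

Let $\rho:K[[\bta]]\to K[[s]]$ send $t_N$ to $s$ and all other variables to $0$. Then $\rho(c)=s$. Moreover $\rho(\tilde t_n)=0$ for $n\geq1$: this is clear if $N\nmid n$, and for $n=qN$ the value is $(-s)^q+(-s)^{q-1}s$. Hence $\rho\sigma=\ev$ and $\rho\sigma T=\varphi$. So $\sigma T$ is injective.
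\end{proof}

\begin{remark}\label{charzero}
In characteristic $0$, the substitution $t_{i,n}\mapsto t_i^n/n!$ is a differential $K$-algebra homomorphism from $K[[\bta]]$ onto the ring $K[[t_1,\dots,t_m]]$ of \cite{LT1}. Theorem \ref{embed} is false for the latter ring: if the derivations of $K$ are trivial, it contains no constant transcendental over $K$.
\end{remark}

\begin{counterexample}\label{points}
In \cite{LT1} a point of $S$ in a field in which $K$ is e.c.\ is enough to obtain a differential homomorphism to power series. Both hypotheses made there, characteristic $0$ and largeness, are needed for this.

(i) In characteristic $p$, the algebra $K[x]/(x^p)$ with $\delta_1x=1$ and $\delta_ix=0$ for $i>1$ has a $K$-point, but no differential homomorphism to a domain. There are also examples that are separable domains. Let $p$ be odd, let $K$ be large, and let $b\in K$ be a constant that is not a square. Take $S=K[x,y]/(y^2-bx^{2p})$, with $x$ as before and $y$ constant. The origin is a $K$-point. A differential homomorphism $S\to K[[\bta]]$ would not kill $x$, so $b$ would be a square in $K((\bta))$. This contradicts \ref{fieldec}.

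(ii) The following uses a resonance in the style of \cite{DL}. Let $K=\Q$ and $m=2$. Let $S$ be generated by $c,u,x_1,x_2,y_1^{\pm1},y_2^{\pm1}$, subject to $\delta_ic=0$, $\delta_ix_i=1$, $\delta_ix_j=0$ for $i\neq j$, $x_j^3+y_j^3=1$, and
\[
(1-x_1)(1-x_2)\bigl(x_1\delta_1u-(c^2+1)x_2\delta_2u\bigr)=x_1x_2.
\]
For transcendental $c$, there is a solution in $\Q(c)[[t_1,t_2]]$ with $x_j=t_j$ and $u=\sum_{i,j\geq1}t_1^it_2^j/(i-(c^2+1)j)$. So $S$ has a point in $\Q(c)$, in which $\Q$ is e.c. Now consider a solution in $\Q[[t_1,t_2]]$. It has $c\in\Q$. It also has $x_j=t_j$, because $(0,1)$ is the only rational point of $x^3+y^3=1$ with $y\neq0$. Divide the last equation by $(1-t_1)(1-t_2)$ and take the coefficient of $t_1^it_2^j$ with $i/j=c^2+1$. This gives $0=1$. So there is no such solution, and by \ref{charzero} there is none in $\Q[[\bta]]$.
\end{counterexample}

\section{Characterisations of differential largeness}

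\noindent We now prove part (2) of the main theorem, together with further characterisations. An element is \emph{differentially algebraic} over $K$ if it is a zero of a nonzero differential polynomial in one variable over $K$. Note that largeness is not assumed in any of (ii)--(vi).

\begin{theorem}\label{char}
For a differential field $K$ of any characteristic, the following are equivalent.
\begin{enumerate}[\rm(i)]
\item $K$ is differentially large.
\item $K$ is e.c.\ in $K((\bta))$ as a differential field.
\item $K$ is e.c.\ in $K((\bta_1))\dots((\bta_k))$ as a differential field for all $k\geq1$.
\item Every finite system of differential polynomial equations over $K$ that has a solution in $K[[\bta]]$ with differentially algebraic entries has a solution in $K$.
\item Every formally smooth, differentially finitely generated $K$-algebra with a $K$-point has a differential $K$-point.
\item Every passive system over $K$ whose base has a $K$-point has a solution in $K$.
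\end{enumerate}
\end{theorem}

\begin{proof}
(i)$\Rightarrow$(iii) follows from \ref{fieldec} by induction on $k$, and (iii)$\Rightarrow$(ii)$\Rightarrow$(iv) is trivial.

\smallskip\noindent(ii)$\Rightarrow$(v). By \ref{taylor}, such an algebra $S$ has a differential homomorphism to $K[[\bta]]$. By (ii), the quotient field of the image is separable over $K$. By \ref{structure}, a localisation of the image has the form $S_\Sigma$. The system $\Sigma$ has a solution in $K((\bta))$, and hence in $K$. This gives a differential point $S\to S_\Sigma\to K$.

\smallskip\noindent(v)$\Rightarrow$(vi) follows from \ref{integrable}.

\smallskip\noindent(iv)$\Rightarrow$(vi). Let $\Sigma$ be passive and assume that its base $A$ has a $K$-point. Let $P_0\subseteq P$ consist of the derivatives of those $x_j$ that have no derivative in $\Lambda$. This set is closed under the $\delta_i$, so it generates a differential ideal of $S_\Sigma=A[P]$. The quotient $A[P\setminus P_0]$ is formally smooth and has a $K$-point. By \ref{taylor} it has a differential homomorphism to $K[[\bta]]$. We obtain a solution $a$ of $\Sigma$ for which $h(a)$ is a unit of $K[[\bta]]$.

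The set $P\setminus P_0$ has $O(q^{m-1})$ elements of order at most $q$. By \ref{integrable}, the field $K(\delta^\alpha a:|\alpha|\leq q)$ thus has transcendence degree $O(q^{m-1})$ over $K$. Since there are $\binom{q+m}{m}$ operators $\delta^\alpha$ of order at most $q$, every element of the differential field generated by $a$ is differentially algebraic over $K$. Now clear denominators in $\Sigma$, replace $h\neq0$ by $yh=1$, and apply (iv).

\smallskip\noindent(vi)$\Rightarrow$(i). Let $L/K$ be a differential field extension in which $K$ is e.c.\ as a field. Let $a\in L^n$ solve a system $F_1=\dots=F_k=0$, $G\neq0$ over $K$. Apply \ref{structure} to $K\{a\}$ and $b=G(a)$. The base of the resulting passive system is a finitely generated subalgebra of $L$, so it has a $K$-point. By (vi), $K\{a\}[h(a)^{-1}]$ has a differential $K$-point. The image of $a$ solves the given system.

It remains to show that $K$ is large. Suppose that some smooth curve has a finite, nonempty set of $K$-points. Shrinking it, we get a standard smooth $A=K[x_1,\dots,x_n][h^{-1}]/(g)$ that is \'etale over $K[x_1]$ and has exactly one $K$-point. After a translation, $x_1$ vanishes at this point. Put $\delta_1x_1=1$ and $\delta_ix_1=0$ for $i>1$. These commuting derivations of $K[x_1]$ extend uniquely to $A$, where they still commute. Take $r=0$ and $\Lambda=X$, and let $f_u$ represent the value of $u$ in $A$. This is a passive system with base $A$. A solution in $K$ is a $K$-point of $A$ at which $\delta_1x_1=1$, a contradiction.
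\end{proof}

\noindent By \ref{charzero}, in characteristic $0$ one may replace $K[[\bta]]$ by $K[[t_1,\dots,t_m]]$ in (iv). This recovers the power series characterisation of \cite{LT1}, and shows that differentially algebraic series suffice in it for all $m$.

\begin{corollary}\label{axioms}
For each $m$, the differentially large fields have a recursive $\forall\exists$ axiomatisation in the language of differential rings. In particular, they are closed under ultraproducts and directed unions.
\end{corollary}

\begin{proof}
We express \ref{char}(vi). Fix $n,r,\Lambda,\ell$ and a Jacobian minor. That the minor divides $h$, and that \eqref{eqpassive} holds, is witnessed by finitely many polynomial identities with auxiliary polynomials as cofactors. Bound the degrees of all these polynomials and the powers of $h$ that occur. The identities then become a quantifier-free condition on the coefficients. The axiom says that for all coefficients satisfying this condition, and all points of the base, $\Sigma$ has a solution.
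\end{proof}

\noindent One would like to have \ref{char}(ii) with finitely many variables, as in characteristic $0$. The next result rules this out for any vector fields fixed in advance. It makes no claim about vector fields chosen in terms of $K$.

\begin{theorem}\label{finite}
Let $k$ be a field of characteristic $p>0$, let $\bt=(t_1,\dots,t_n)$, and let $D_i=\sum_jf_{ij}\,\partial/\partial t_j$ $(1\leq i\leq m)$ be commuting derivations with $f_{ij}\in k((\bt))$. For a differential field $K$ whose constants contain $k$, equip $K((\bt))=\qf K[[\bt]]$ with the derivations $\delta_i+D_i$, where $\delta_i$ acts on coefficients. Then there is such a field $K$ that is e.c.\ in $K((\bt))$ as a differential field and is not differentially large.
\end{theorem}

\begin{proof}
We may assume that $k$ is algebraically closed. Write $\delta=\delta_1$, $D=D_1$ and $\bt^p=(t_1^p,\dots,t_n^p)$. The operator $D$ on $k((\bt))$ is linear over $k((\bt^p))$, and $k((\bt))$ has finite dimension over this field. So $\Phi(D)=0$ for some nonzero additive polynomial $\Phi(Z)=\sum_jc_jZ^{p^j}$ with $c_j\in k[[\bt^p]]$. On $K((\bt))$, the operator $\Phi(D)$ is a derivation that kills $K[[\bt^p]]$ and all $t_j$, so it vanishes there too. As $\delta$ commutes with $D$, we get
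\[
\Phi(\delta+D)=\Phi(\delta)\quad\text{on }K((\bt)).
\]
Write $\Phi=\sum_\mu\bt^\mu\Phi_\mu$ with additive polynomials $\Phi_\mu\in k[Z]$. Let $\mu$ be lexicographically least with $\Phi_\mu\neq0$, and let $G\subseteq k$ be the finite group of roots of $\Phi_\mu$. Consider the following property of $K$:
\[
\text{if $\lambda\in k$ and $\delta_1y=\lambda y$ has a nonzero solution, then $\lambda\in G$.}\tag{$\dagger$}
\]

We claim that $(\dagger)$ passes from $K$ to $K((\bt))$. Let $(\delta+D)y=\lambda y$ with $y\neq0$. Multiplying by a $p$-th power, we may assume that $y\in K[[\bt]]$. We have $\Phi(\delta)y=\Phi(\lambda)y$. Let $y_0\bt^\nu$ be the lexicographically least term of $y$. Comparing coefficients of $\bt^{\mu+\nu}$ gives $\Phi_\mu(\delta)y_0=\Phi_\mu(\lambda)y_0$, that is, $\Phi_\mu(\delta-\lambda)y_0=0$. Factoring $\Phi_\mu$, we see that $\delta-\lambda-g$ is not injective on $K$ for some $g\in G$. By $(\dagger)$, $\lambda+g\in G$, and so $\lambda\in G$.

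Let $K_0=k$ with trivial derivations. For countable ordinals $\xi$, let $K_{\xi+1}=K_\xi((\bt))$ in a fresh copy of the variables, and take unions at limits. Then $K=\bigcup_{\xi<\omega_1}K_\xi$ satisfies $(\dagger)$. A finite system over $K$ with a solution in $K((\bt))$ involves only countably many elements of $K$. So it is defined over some $K_\xi$ and has a solution in $K_\xi((\bt))$, which is isomorphic over $K_\xi$ to $K_{\xi+1}\subseteq K$. Hence $K$ is e.c.\ in $K((\bt))$.

On the other hand, for $\lambda\in k\setminus G$, the series $\sum_{j\geq0}\lambda^jt_{1,j}\in K[[\bta]]$ is a nonzero solution of $\delta_1y=\lambda y$. By $(\dagger)$ and \ref{char}, $K$ is not differentially large.
\end{proof}

\section{Fundamental properties and constructions}

\noindent\textbf{Summary.} We construct differentially large fields in \ref{iterate}, and establish the uniform companion properties in \ref{companion}. These lead to the decidability result \ref{decide}. Algebraic extensions are treated in \ref{algebraic} and \ref{insep}. The models in characteristic $0$ are \cite[\S5]{LT1} and \cite{Tr2}.

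\begin{proposition}\label{iterate}
Let $K_0=K$ and $K_{j+1}=K_j((\bta_j))$. Then $K_\infty=\bigcup_jK_j$ is differentially large. If $K$ is large, then it is e.c.\ in $K_\infty$ as a field.
\end{proposition}

\begin{proof}
A passive system over $K_\infty$, the identities witnessing passivity, and a point of its base are all defined over some $K_j$. By \ref{integrable} and \ref{taylor}, the system has a solution in $K_{j+1}$. So \ref{char}(vi) holds. The second assertion follows from \ref{fieldec}.
\end{proof}

\begin{theorem}\label{companion}
\begin{enumerate}[\rm(i)]
\item Let $L$ and $M$ be differential field extensions of $F$, with $L/F$ separable and $M$ differentially large. Suppose that every existential sentence over $F$ in the language of rings that holds in $L$ holds in $M$. Then the same is true in the language of differential rings.
\item Let $K$ be a large differential field of characteristic $p>0$. Then $K$ has a differentially large extension that is elementary as a field extension if and only if $[K:K^p]=\infty$.
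\end{enumerate}
\end{theorem}

\begin{proof}
(i) Let $a\in L^n$ solve $F_1=\dots=F_k=0$, $G\neq0$, and apply \ref{structure} over $F$ with $b=G(a)$. The base of the resulting system $\Sigma$ has a point in $L$, and hence in $M$. By \ref{char}(vi), $\Sigma$ has a solution in $M$, and this solves the given system.

\smallskip\noindent(ii) By \ref{char}(ii), a differentially large field $M$ contains elements $y_n$ with $\delta_1^ny_n=1$. They are linearly independent over $M^p$. This proves necessity.

Assume that $[K:K^p]=\infty$, and let $\Sigma$ be passive with a $K$-point $e$ on its base. By \ref{char}(vi) and a chain argument, it suffices to solve $\Sigma$ in an elementary extension $K^*$ of the field $K$, for some commuting derivations extending those of $K$. Let $A$ be the direct factor of the base that belongs to the connected component of $e$. Since idempotents are constants, $S=A[P]$ is a differential quotient of $S_\Sigma$. It is a domain, \'etale over $K[y,P]$.

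By compactness, choose $K^*$ containing elements $\lambda_j,\lambda_v$, indexed by the $y_j$ and the $v\in P$, whose differentials in $\Omega_{K^*/K}$ are linearly independent. By Hensel's lemma, $A$ has a point in $K^*[[s]]$ with $y_j\mapsto e(y_j)+\lambda_js^p$. As $K^*$ is large, $A$ has a point in $K^*$ with $y_j\mapsto e(y_j)+\lambda_js_0^p$ for some nonzero $s_0\in K^*$. Extend it to $S$ by $v\mapsto\lambda_v$.

The images of $y$ and $P$ have independent differentials. Extend them by a set $Y$ to a family whose differentials form a basis of $\Omega_{K^*/K}$. By \ref{smooth}(ii), the map $S\to K^*$ is injective on $K[y,P]$, and hence injective. Again by \ref{smooth}(ii), the restriction of $\delta_i$ to $K(y,P)$ extends uniquely to a derivation of $K^*$ that kills $Y$. It agrees with $\delta_i$ on $\qf(S)$, which is separably algebraic over $K(y,P)$. The commutators vanish on $K(y,P,Y)$, and so on $K^*$.
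\end{proof}

\begin{theorem}\label{decide}
Let $p>0$, and equip $K=\F_p((s))$ with the trivial derivations. An existential sentence holds in all differentially large fields of characteristic $p$ if and only if it holds in $K((\bta))$. The set of these sentences is decidable.
\end{theorem}

\begin{proof}
Let $M=K_\infty$. As $K$ is large, it is e.c.\ in $M$ as a field. By \ref{embed}, every differentially finitely generated $K$-subalgebra of $M$ embeds into $K((\bta))\subseteq M$. So these two differential fields have the same existential theory.

Let $N$ be differentially large of characteristic $p$. It is e.c.\ as a field in $N((s))\supseteq K$, so it satisfies the existential ring sentences true in $M$. By \ref{companion}(i) with $F=\F_p$, it satisfies all existential sentences true in $M$. This proves the first assertion.

By Anscombe and Fehm \cite{AF}, the existential theory of the field $\F_p((s))$ is decidable. So the theory $\mathcal T$ consisting of the axioms from \ref{axioms} and the universal ring sentences true in $K$ is recursive. The field $M$ is a model of $\mathcal T$, and all models of $\mathcal T$ have the same existential theory as fields. By \ref{companion}(i) they have the same existential theory as differential fields. Hence $\mathcal T$ proves or refutes each existential sentence, and a search for proofs decides which.
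\end{proof}

\begin{theorem}\label{algebraic}
Let $K$ be differentially large.
\begin{enumerate}[\rm(i)]
\item Every directed union of finite differential field extensions of $K$ is differentially large. In particular, so is every separable algebraic extension.
\item The separable closure of $K$ is separably differentially closed in the sense of \cite{IL}, that is, e.c.\ in every separable differential field extension.
\item Some algebraic differential extension of $K$ is differentially closed, that is, e.c.\ in every differential field extension.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) By \ref{axioms} we may assume that $L/K$ is finite. Then $L[[\bta]]=L\otimes_KK[[\bta]]$. Writing the unknowns in a $K$-basis of $L$ turns a system of differential equations over $L$ into one over $K$. Solutions of the first in $L[[\bta]]$ and in $L$ correspond to solutions of the second in $K[[\bta]]$ and in $K$, respectively. So \ref{char}(ii) for $K$ implies \ref{char}(iv) for $L$.

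\smallskip\noindent(ii) follows from (i), because a separably closed field is e.c.\ as a field in each separable extension.

\smallskip\noindent(iii) By (ii) we may assume characteristic $p>0$. By \ref{axioms} and Zorn's lemma, $K$ has a maximal differentially large algebraic extension $M$. By (i), $M$ has no proper finite differential extension. So $M$ is separably closed. Moreover its field of constants is $M^p$, since a $p$-th root of a constant can be adjoined as a constant. In any differential extension $L$, the field $M$ is linearly disjoint from the constants of $L$ over its own constants \cite[II.1]{Ko}. Hence $M$ and $L^p$ are linearly disjoint over $M^p$, which means that $L/M$ is separable. Now apply (ii) to $M$.
\end{proof}

\begin{counterexample}\label{insep}
In characteristic $0$, all algebraic extensions of a differentially large field are differentially large \cite[\S5]{LT1}. This fails in characteristic $p$. Let $F$ be the separable closure of $\F_p(c_0,c_1,\dots)$ with trivial derivations, and let $K=F_\infty$. Since $F$ is large, $K/F$ is separable by \ref{iterate}, so the constants $c_n$ remain $p$-independent in $K$. Consider the algebraic extension
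\[
L=K[u_0,u_1,\dots]/(u_n^p-c_n:n\geq0),\qquad\delta_1u_n=u_{n+1},\quad\delta_iu_n=0\ \ (i>1).
\]
Write $y\in L\setminus K$ as a polynomial of degree less than $p$ in each $u_n$, and let $u_N$ be the last variable that occurs. Then $\delta_1y$ is congruent to $u_{N+1}\,\partial y/\partial u_N$ modulo $K[u_0,\dots,u_N]$, and $\partial y/\partial u_N\neq0$. Hence $\delta_1y=u_0$ has no solution in $L$. But it has one in the rational function field $L(y)$, with $\delta_iy=0$ for $i>1$, and $L$ is e.c.\ in $L(y)$ as a field. So $L$ is not differentially large.
\end{counterexample}

\end{document}
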